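\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}

\begin{document}

\title{Under GCH, the product of two $\aleph_n$-chromatic graphs can be countably chromatic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hajnal proved in 1985 that Hedetniemi's conjecture fails for infinite graphs: for every infinite cardinal $\kappa$, two graphs of chromatic number $\kappa^+$ can have a product of chromatic number $\kappa$. Larger gaps were shown to be consistent with the generalized continuum hypothesis (GCH) by Soukup, using forcing, and by Rinot, using principles that hold in the constructible universe. This left open whether GCH decides the existence of such graphs. We show that it does, for every finite gap. Under GCH, for every infinite cardinal $\kappa$ and every positive integer $n$, there are graphs $G$ and $H$ with $\chi(G)=\chi(H)=\kappa^{+n}$ and $\chi(G\times H)=\kappa$. In particular, in every model of GCH and for every $n$, there are two $\aleph_n$-chromatic graphs whose product is countably chromatic.
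\end{abstract}

\section{Introduction}

Graphs in this paper may be infinite, and chromatic numbers are cardinals. The vertices of the \emph{product} $G\times H$ are the pairs in $V(G)\times V(H)$, and two pairs are adjacent when they are adjacent in both coordinates. Both projections are homomorphisms, so $\chi(G\times H)\le\min\{\chi(G),\chi(H)\}$. Hedetniemi \cite{Hedetniemi} conjectured that this is an equality for finite graphs. How far the two sides can differ is measured by the Poljak--R\"odl function \cite{PR}, which makes sense for every cardinal $\lambda$:
$$f(\lambda)=\min\{\chi(G\times H): \chi(G),\chi(H)\ge\lambda\}.$$

Shitov \cite{Shitov} found the first finite counterexamples, and Zhu \cite{Zhu} found much smaller ones. Raanes \cite{Raanes} recently showed that $f$ is bounded on the integers (a correction is reported in \cite{Zeiss}). These results do not transfer to infinite chromatic numbers, as $f(\aleph_0)=\aleph_0$.

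The infinite case was first studied by Hajnal \cite{Hajnal}, who proved in ZFC that $f(\kappa^+)\le\kappa$ for every infinite cardinal $\kappa$. Soukup \cite{Soukup} used forcing to obtain a model of GCH in which $f(\aleph_2)=\aleph_0$. Rinot \cite{Rinot} proved that in the constructible universe, for every infinite cardinal $\lambda$, there are two graphs of size and chromatic number $\lambda^+$ whose product is countably chromatic. His proof uses a combination of the square and diamond principles. See \cite{Soukup2} for recent work on the subject.

GCH alone cannot produce the graphs of Soukup and Rinot, assuming the consistency of large cardinals. This follows from a theorem of Foreman and Laver \cite{FL}, as explained in Section \ref{sec-remarks}. Further limitations on improving Hajnal's theorem, coming from compactness at successors of singular cardinals, were obtained by Jirattikansakul, Oren and Rinot \cite{JOR}. To our knowledge, the following question has remained open, even for $n=2$.

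\begin{question}\label{q-main}
Let $n\ge2$. Does GCH imply that $f(\aleph_n)=\aleph_0$, or is this statement independent of GCH?
\end{question}

This paper answers Question \ref{q-main} for all $n$. We write $\kappa^{+n}$ for the $n$th successor of $\kappa$.

\begin{theorem}\label{thm-main}
Assume GCH. For every infinite cardinal $\kappa$ and every positive integer $n$, there are graphs $G$ and $H$, each with $\kappa^{+(9n-1)}$ vertices, such that
$$\chi(G)=\chi(H)=\kappa^{+n}\quad\text{and}\quad\chi(G\times H)=\kappa.$$
In particular, $f(\aleph_n)=\aleph_0$ for every $n$.
\end{theorem}

Our construction bears some resemblance to those of \cite{Shitov,Zhu}. There, one factor has large chromatic number, but its local parts can be coloured with few colours. The vertices of the other factor are improper colourings of the first. The important ones colour a local part economically, and are otherwise governed by the distance from that part. We work with a digraph $D$ in which `local' is measured by cardinality. Each vertex of the converse of $D$ colours a part of $D$ economically, and colours the layers next to that part by counting steps. The new feature is that the saving can be repeated, with the two factors exchanging roles when necessary.

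Several ingredients are borrowed. Attaching coherent injections to vertices is Hajnal's idea \cite{Hajnal}. Descending through the alephs, by letting the larger of two objects enumerate the smaller, goes back to Kuratowski \cite{Kuratowski}. We also use the shift graphs of Erd\H{o}s and Hajnal \cite{EH}, the ramification argument of Erd\H{o}s and Rado \cite{ER}, and the passage from digraphs to graphs of Tardif and Wehlau \cite{TW}.

\section{Exponential digraphs and shift colourings}

For a positive integer $k$, let $[k]=\{1,\ldots,k\}$. An ordinal is identified with the set of smaller ordinals. For maps $\phi$ and $\phi'$, we write $\phi\subseteq\phi'$ if $\phi'$ extends $\phi$. Throughout, $\kappa$ is a fixed infinite cardinal and $\kappa_i=\kappa^{+i}$. This section does not use GCH.

We write $u\to u'$ for an arc of a digraph $D$, and $|D|$ for the number of vertices. The chromatic number $\chi(D)$ is that of the underlying graph. The \emph{converse} $D^{-1}$ is obtained by reversing all arcs. In the product $D\times E$ of digraphs, $(u,v)\to(u',v')$ if $u\to u'$ and $v\to v'$. A graph may be regarded as a symmetric digraph.

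For a cardinal $c$, the vertices of the \emph{exponential digraph} $K_c^D$ are the maps $V(D)\to c$, and $g\to g'$ if $g(u)\ne g'(u')$ for every arc $u\to u'$ of $D$. A map $\Phi$ is a proper $c$-colouring of $D\times E$ exactly when $v\mapsto\Phi(\cdot,v)$ is a homomorphism from $E$ to $K_c^D$ (cf.\ \cite{ES}). The next lemma is well known.

\begin{lemma}\label{lem-exp}
If $\chi(D)>c$, then $\chi(K_c^D)\le c\cdot|D|^2$. Hence if $D$ is infinite and $\chi(E)>|D|$, then $\chi(D\times E)=\chi(D)$.
\end{lemma}
\begin{proof}
For each $g:V(D)\to c$, choose an arc $u\to u'$ with $g(u)=g(u')$, and colour $g$ by $(u,u',g(u))$. If $g$ and $g'$ both receive this colour, then $g(u)=g'(u')$, so $g\to g'$ is not an arc.

For the second statement, suppose $c=\chi(D\times E)<\chi(D)$. Then $E$ is homomorphic to $K_c^D$, and $\chi(E)\le c\cdot|D|^2\le|D|$, a contradiction.
\end{proof}

For a set $X$ of ordinals and a positive integer $r$, we identify the members of $\binom Xr$ with increasing $r$-tuples. A map $\phi$ on $\binom Xr$ is a \emph{shift colouring} if
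$$\phi(z_1,\ldots,z_r)\ne\phi(z_2,\ldots,z_{r+1})\quad\text{for all $z_1<\cdots<z_{r+1}$ in $X$.}$$
We need two ways of reducing the number of colours from $\kappa_{i+1}$ to $\kappa_i$. The first is classical \cite{EH}. It is always available, but it increases $r$.

As $\kappa_{i+1}\le2^{\kappa_i}$, there are sets $T_\alpha\subseteq\kappa_i$, for $\alpha<\kappa_{i+1}$, none of which contains another. (Take the graphs of distinct maps $\kappa_i\to2$, and identify $\kappa_i\times2$ with $\kappa_i$.) Fix such sets. For a shift colouring $\phi:\binom Xr\to\kappa_{i+1}$, define $\partial_i\phi:\binom X{r+1}\to\kappa_i$ by
$$\partial_i\phi(z_1,\ldots,z_{r+1})=\min\left(T_{\phi(z_1,\ldots,z_r)}\setminus T_{\phi(z_2,\ldots,z_{r+1})}\right).$$
The set $T_{\phi(z_2,\ldots,z_{r+1})}$ contains $\partial_i\phi(z_2,\ldots,z_{r+2})$ but not $\partial_i\phi(z_1,\ldots,z_{r+1})$. This gives the first part of the following observation, and the second part is immediate.

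\begin{observation}\label{ob-shift}
$\partial_i\phi$ is a shift colouring. If $\phi\subseteq\phi'$, then $\partial_i\phi\subseteq\partial_i\phi'$.
\end{observation}

The second way is to compose with an injection, which leaves $r$ unchanged. The next lemma supplies injections that agree with each other. For an ordinal-valued map $\phi$, its \emph{height} $h(\phi)$ is the least ordinal greater than all values of $\phi$. The empty map has height $0$.

\begin{lemma}\label{lem-inj}
Let $i,r\ge1$. To each set $A$ of ordinals with $|A|<\kappa_i$ and each map $\phi:\binom Ar\to\kappa_{i+1}$, one can assign an injection
$$e_i[\phi]:h(\phi)\to\kappa_i$$
so that the following holds. If $A$ is an initial segment of $A'$, $|A'|<\kappa_i$, and $\phi':\binom{A'}r\to\kappa_{i+1}$ extends $\phi$, then $e_i[\phi]\subseteq e_i[\phi']$.
\end{lemma}
\begin{proof}
Fix an injection $\pi:\kappa_i\times\kappa_i\to\kappa_i$, and for each $\gamma<\kappa_{i+1}$ an injection $g_\gamma:\gamma+1\to\kappa_i$. Well-order the $r$-sets of ordinals by letting $\sigma$ precede $\sigma'$ if the largest element of their symmetric difference lies in $\sigma'$. List $\binom Ar$ in this order as $(\sigma_\eta)_{\eta<\rho}$. Note that $\rho<\kappa_i$.

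For $\xi<h(\phi)$, let $\eta$ be least with $\phi(\sigma_\eta)\ge\xi$, and put
$$e_i[\phi](\xi)=\pi\left(\eta,\,g_{\phi(\sigma_\eta)}(\xi)\right).$$
This value determines $\eta$, hence $\phi(\sigma_\eta)$, and hence $\xi$. So $e_i[\phi]$ is injective.

If $A$ is an initial segment of $A'$, then the list of $\binom Ar$ is an initial segment of the list of $\binom{A'}r$. So for $\xi<h(\phi)$, the same $\eta$ and the same $\sigma_\eta$ are chosen for $\phi$ and for $\phi'$.
\end{proof}

For the lower bound on the chromatic number, we use the ramification argument in the following form. The proof is included for the reader's convenience.

\begin{lemma}[cf.\ \cite{ER}]\label{lem-ram}
Let $\nu$ be an infinite cardinal with $\nu^{<\nu}=\nu$, and let $W$ be a set of ordinals with $|W|>\nu$. For each $S\subseteq W$ with $|S|<\nu$, let $\tau_S$ be a map on $W$ with at most $\nu$ values. Then there is a set $Z\subseteq W$ of order type $\nu$ such that $\tau_S$ is constant on $Z\setminus S$ for every proper initial segment $S$ of $Z$.
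\end{lemma}
\begin{proof}
We may assume that each $\tau_S$ takes its values in $\nu$. Given $w\in W$, define $z_\xi$ for $\xi<\nu$ by recursion. Put $S_\xi=\{z_\eta:\eta<\xi\}$, and let $z_\xi$ be the least $z\in W$ above all members of $S_\xi$ such that
$$\tau_{S_\eta}(z)=\tau_{S_\eta}(w)\quad\text{for all }\eta\le\xi.$$
Stop if $z_\xi=w$. Until the recursion stops, $w$ itself is a candidate, so $z_\xi$ exists and $z_\xi\le w$.

If the recursion stops at $\xi$, then the sequence $(\tau_{S_\eta}(w))_{\eta\le\xi}$ determines the points $z_\eta$, $\eta\le\xi$, one after another. In particular, it determines $w$. There are only $\nu^{<\nu}=\nu$ such sequences. So for some $w$ the recursion never stops, and $Z=\{z_\xi:\xi<\nu\}$ is as required.
\end{proof}

\section{Construction of a counterexample}

Let $n$ be a positive integer. For a set $W$ of ordinals and an integer $\ell\ge1$, define a digraph $D(W,\ell)$ as follows.
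\begin{enumerate}
\item[(1)] The vertices are the sets $X\subseteq W$ with $|X|<\kappa_n$ that have $\ell+1$ largest elements. These elements are denoted by $x_0<x_1<\cdots<x_\ell$, so all other elements of $X$ are below $x_0$. For $0\le j\le\ell$, let
$$X_j=\{\alpha\in X:\alpha\le x_j\}.$$
The same notation is used for vertices $X'$, $Y$ and $Y'$.
\item[(2)] There is an arc $X\to X'$ if $x'_{j-1}=x_j$ for all $j\in[\ell]$, and $X_0$ is an initial segment of $X'_0$.
\end{enumerate}
Thus the largest elements move as in a shift graph, while $X_0$ serves as a memory which grows along arcs. Since $X_j=X_0\cup\{x_1,\ldots,x_j\}$, we have the following.

\begin{observation}\label{ob-arc}
If $X\to X'$, then $X_0$ is a proper initial segment of $X'_0$, and $X_j\subseteq X'_{j-1}$ for all $j\in[\ell]$. In particular, $X\subseteq X'$.
\end{observation}

Let $k=2n-1$ and $m=n+k=3n-1$, and let $D_n=D(\kappa_m,k)$.

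\begin{theorem}\label{thm-di}
Assume GCH. Then $|D_n|=\kappa_{3n-1}$, $\chi(D_n)=\kappa_n$ and $\chi(D_n\times D_n^{-1})\le\kappa$.
\end{theorem}
\begin{proof}
The number of vertices is $\kappa_m^{\kappa_{n-1}}=\kappa_m\cdot2^{\kappa_{n-1}}=\kappa_m$. The order type of $X_0$ is less than $\kappa_n$ and increases along every arc, so $\chi(D_n)\le\kappa_n$.

\medskip

Next we show that $\chi(D_n)\ge\kappa_n$. We prove by induction on $\ell\in[k]$ that if $|W|=\kappa_{n+\ell}$, then $D(W,\ell)$ has no proper $\kappa_{n-1}$-colouring. Suppose $\Psi$ is such a colouring. Let $\nu=\kappa_{n+\ell-1}$. By GCH, $\nu^{<\nu}=\nu$.

\medskip
\noindent{\bf Case 1} $\ell=1$.

For $S\subseteq W$ with $|S|<\kappa_n$, let $\tau_S(w)=\Psi(S\cup\{w\})$ if $S$ has a largest element and $w$ is above it. Let $\tau_S(w)=0$ otherwise. Lemma \ref{lem-ram} gives a set $Z$ of order type $\kappa_n$. For $z\in Z$, let $S(z)=\{\alpha\in Z:\alpha\le z\}$. The colour $\Psi(S(z)\cup\{w\})$ is the same for all $w\in Z$ above $z$. Denote it by $\Psi^*(z)$.

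If $z<z'<z''$ are in $Z$, then
$$S(z)\cup\{z'\}\to S(z')\cup\{z''\}$$
is an arc, and hence $\Psi^*(z)\ne\Psi^*(z')$. So $\Psi^*$ is an injection from $Z$ to $\kappa_{n-1}$, a contradiction.

\medskip
\noindent{\bf Case 2} $\ell\ge2$.

Let $\mu=\kappa_{n+\ell-2}$, so that $\nu=\mu^+$ and $\mu\ge\kappa_n$. If $S\subseteq W$ and $|S|\le\mu$, then $D(S,\ell-1)$ has at most $\mu^{\kappa_{n-1}}=\mu$ vertices. For $w\in W$ above all members of $S$, let $\tau_S(w)$ be the map
$$X\mapsto\Psi(X\cup\{w\}),\qquad X\in V(D(S,\ell-1)).$$
Let $\tau_S(w)=0$ for the other $w$. Then $\tau_S$ has at most $2^\mu=\nu$ values. Let $Z$ be the set of order type $\nu$ given by Lemma \ref{lem-ram}.

Let $X$ be a vertex of $D(Z,\ell-1)$. Taking $S=\{\alpha\in Z:\alpha\le\max X\}$, we see that $\Psi(X\cup\{w\})$ is the same for all $w\in Z$ above $\max X$. Denote this colour by $\Psi^*(X)$.

Suppose $X\to X'$ in $D(Z,\ell-1)$. Let $w=\max X'$, which is above $\max X$, and choose $w'\in Z$ above $w$. Then $X\cup\{w\}\to X'\cup\{w'\}$ in $D(W,\ell)$, so $\Psi^*(X)\ne\Psi^*(X')$. Thus $\Psi^*$ is a proper $\kappa_{n-1}$-colouring of $D(Z,\ell-1)$. As $|Z|=\kappa_{n+\ell-1}$, this contradicts the induction hypothesis.

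\medskip

Finally, we construct a proper $\kappa$-colouring $\Phi$ of $D_n\times D_n^{-1}$. Equivalently, we turn each vertex $Y$ of $D_n^{-1}$ into a vertex $\Phi(\cdot,Y)$ of $K_\kappa^{D_n}$, so that arcs are preserved.

Fix two vertices $X$ and $Y$ of $D_n$. The colour $\Phi(X,Y)$ is computed in at most $k$ rounds, numbered $t=0,1,\ldots,k-1$. At the start of round $t$ we have shift colourings
$$\phi_t:\binom X{a_t}\to\kappa_{m-t},\qquad\psi_t:\binom Y{b_t}\to\kappa_{m-t},\qquad\text{where }a_t+b_t=t+2.$$
Initially $a_0=b_0=1$, and $\phi_0$ and $\psi_0$ are the identity maps on $X$ and $Y$.

In round $t$, put $i=m-t-1$. Then $i\ge n$, so $|X|,|Y|<\kappa_i$. For $0\le j\le k$, let $\phi_{t,j}$ and $\psi_{t,j}$ be the restrictions of $\phi_t$ and $\psi_t$ to $\binom{X_j}{a_t}$ and $\binom{Y_j}{b_t}$, and let
$$p_j=h(\phi_{t,j}),\qquad q_j=h(\psi_{t,j}).$$
Then $p_0\le\cdots\le p_k=h(\phi_t)$ and $q_0\le\cdots\le q_k=h(\psi_t)$. So the round has exactly one of the following \emph{outcomes}, where $j\in[k]$.
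\begin{enumerate}
\item[(A)] $p_k\le q_0$. All values of $\phi_t$ lie in the domain of $e_i[\psi_{t,0}]$. Let
$$\phi_{t+1}=e_i[\psi_{t,0}]\circ\phi_t,\qquad\psi_{t+1}=\partial_i\psi_t.$$
\item[(B)] $q_0<p_0$ and $q_k\le p_0$. All values of $\psi_t$ lie in the domain of $e_i[\phi_{t,0}]$. Let
$$\phi_{t+1}=\partial_i\phi_t,\qquad\psi_{t+1}=e_i[\phi_{t,0}]\circ\psi_t.$$
\item[(A$_j$)] $p_{j-1}\le q_0<p_j$. The computation stops.
\item[(B$_j$)] $q_0<p_0$ and $q_{j-1}\le p_0<q_j$. The computation stops.
\end{enumerate}
After (A) or (B), both new maps are shift colourings with values in $\kappa_{m-t-1}$. However, only one of $a_t$ and $b_t$ has increased. This is the source of the saving.

The \emph{record} of $(X,Y)$ is the sequence of outcomes. If the computation stops with (A$_j$) or (B$_j$), let $\Phi(X,Y)$ be the record.

Otherwise we reach shift colourings $\phi_k$ and $\psi_k$ with values in $\kappa_n$, and $a_k+b_k=2n+1$. Hence exactly one of $a_k$ and $b_k$ is at most $n$. Let $r=n+\min\{a_k,b_k\}$, so that $r\le2n=k+1$. The maps
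$$\phi^*=\partial_0\partial_1\cdots\partial_{n-1}\phi_k,\qquad\psi^*=\partial_0\partial_1\cdots\partial_{n-1}\psi_k$$
are shift colourings of $\binom X{a_k+n}$ and $\binom Y{b_k+n}$ with values in $\kappa$. Let $\Phi(X,Y)$ consist of the record together with the ordinal
\[
\begin{cases}
\phi^*(x_0,\ldots,x_{r-1}),&\text{if }a_k\le n,\\
\psi^*(y_0,\ldots,y_{r-1}),&\text{if }b_k\le n.
\end{cases}
\]
There are finitely many records, so $\Phi$ uses at most $\kappa$ colours.

\medskip

To see that $\Phi$ is proper, consider an arc $(X,Y)\to(X',Y')$ of $D_n\times D_n^{-1}$. This means that
$$X\to X'\quad\text{and}\quad Y'\to Y\quad\text{in }D_n.$$
Objects in the computation for $(X',Y')$ are marked with a prime. We may assume that the two pairs have the same record. Then $a_t=a'_t$ and $b_t=b'_t$ throughout. The verification has three steps.

\medskip

(1) Whenever these maps are defined,
\begin{equation}\label{eq-coh}
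\phi_t\subseteq\phi'_t\quad\text{and}\quad\psi'_t\subseteq\psi_t.\tag{$*$}
\end{equation}
For $t=0$ this holds because $X\subseteq X'$ and $Y'\subseteq Y$. Assume it holds for $t$.

Suppose round $t$ has outcome (A). By Observation \ref{ob-shift}, $\psi'_{t+1}\subseteq\psi_{t+1}$. As $Y'_0$ is an initial segment of $Y_0$ and $\psi'_{t,0}\subseteq\psi_{t,0}$, Lemma \ref{lem-inj} gives $e_i[\psi'_{t,0}]\subseteq e_i[\psi_{t,0}]$. For $\sigma\in\binom X{a_t}$, we have $\phi_t(\sigma)=\phi'_t(\sigma)<p'_k\le q'_0$. So both injections are defined at this ordinal, and they agree there. Hence $\phi_{t+1}(\sigma)=\phi'_{t+1}(\sigma)$.

Suppose round $t$ has outcome (B). By Observation \ref{ob-shift}, $\phi_{t+1}\subseteq\phi'_{t+1}$. As $X_0$ is an initial segment of $X'_0$, Lemma \ref{lem-inj} gives $e_i[\phi_{t,0}]\subseteq e_i[\phi'_{t,0}]$. For $\sigma\in\binom{Y'}{b_t}$, we have $\psi'_t(\sigma)=\psi_t(\sigma)<q_k\le p_0$. Hence $\psi'_{t+1}(\sigma)=\psi_{t+1}(\sigma)$.

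\medskip

(2) The common record contains no outcome (A$_j$) or (B$_j$). Indeed, in every round, (\ref{eq-coh}) and Observation \ref{ob-arc} imply that for $j\in[k]$,
$$p_0\le p'_0,\qquad p_j\le p'_{j-1},\qquad q'_0\le q_0,\qquad q'_j\le q_{j-1}.$$
If both computations have outcome (A$_j$), then
$$q_0<p_j\le p'_{j-1}\le q'_0\le q_0.$$
If both have outcome (B$_j$), then
$$p'_0<q'_j\le q_{j-1}\le p_0\le p'_0.$$
Each of these is impossible.

\medskip

(3) By (2), both computations complete all $k$ rounds. By (\ref{eq-coh}) and Observation \ref{ob-shift}, $\phi^*\subseteq(\phi^*)'$ and $(\psi^*)'\subseteq\psi^*$.

Suppose $a_k\le n$. The ordinals $x_0<x'_0<\cdots<x'_{r-1}$ all lie in $X'$. As $r-1\le k$, the first $r$ of them are $x_0,\ldots,x_{r-1}$. Since $(\phi^*)'$ is a shift colouring,
$$\phi^*(x_0,\ldots,x_{r-1})=(\phi^*)'(x_0,\ldots,x_{r-1})\ne(\phi^*)'(x'_0,\ldots,x'_{r-1}).$$
Suppose $b_k\le n$. The ordinals $y'_0<y_0<\cdots<y_{r-1}$ all lie in $Y$, and the first $r$ of them are $y'_0,\ldots,y'_{r-1}$. So
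$$(\psi^*)'(y'_0,\ldots,y'_{r-1})=\psi^*(y'_0,\ldots,y'_{r-1})\ne\psi^*(y_0,\ldots,y_{r-1}).$$
In either case $\Phi(X,Y)\ne\Phi(X',Y')$, and Theorem \ref{thm-di} is proved.
\end{proof}

Step (2) depends on the two factors moving in opposite directions. To obtain undirected graphs, we combine two of these digraphs, of different sizes, in the manner of \cite{TW}.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-main}.}
Let $D=D_n$ and $E=D_{3n}$. By Theorem \ref{thm-di}, $\chi(E)=\kappa_{3n}>|D|$ and $|E|=\kappa_{9n-1}$. Let
$$P=D\times E,\qquad Q=D^{-1}\times E,$$
and let $G$ and $H$ be the underlying graphs of $P$ and $Q$. Each has $\kappa_{9n-1}$ vertices. By Lemma \ref{lem-exp}, $\chi(G)=\chi(H)=\kappa_n$.

Every edge of $G\times H$ comes from an arc of $P\times Q$ or from an arc of $P\times Q^{-1}$. Projection to the $D$-coordinates is a homomorphism from $P\times Q$ to $D\times D^{-1}$. As $Q^{-1}=D\times E^{-1}$, projection to the $E$-coordinates is a homomorphism from $P\times Q^{-1}$ to $E\times E^{-1}$. So both digraphs are $\kappa$-colourable by Theorem \ref{thm-di}. Giving each vertex the pair of its two colours shows that $\chi(G\times H)\le\kappa\cdot\kappa=\kappa$.

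Now add a disjoint copy of $K_\kappa$ to each of $G$ and $H$. The new components of the product are $\kappa$-colourable and contain $K_\kappa$. So the product has chromatic number exactly $\kappa$. The last assertion of the theorem follows, as $f(\aleph_n)\ge f(\aleph_0)=\aleph_0$.
\hfill\rule{3mm}{3mm}

\section{Some remarks and questions}\label{sec-remarks}

(1) In general, the value $\kappa$ in Theorem \ref{thm-main} cannot be lowered. The reason is known (cf.\ \cite{Hajnal,Rinot}). Let $\kappa$ be $\aleph_0$ or a strongly compact cardinal, and suppose $\chi(G),\chi(H)\ge\kappa>c$. By compactness, $G$ has a subgraph $G'$ with $|G'|<\kappa$ and $\chi(G')>c$. By Lemma \ref{lem-exp}, $\chi(K_c^{G'})<\kappa$, and hence $\chi(G\times H)>c$. So for these $\kappa$, GCH implies that $f(\kappa^{+n})=\kappa$ for all $n$.

\bigskip

(2) The graphs of Soukup and Rinot have size equal to their chromatic number, whereas ours are larger. For $\kappa=\aleph_0$ and $n=2$, they have $\aleph_{17}$ vertices. Some excess is necessary. Assuming the consistency of a huge cardinal, Foreman and Laver \cite{FL} constructed a model of GCH in which every graph of size and chromatic number $\aleph_2$ has a subgraph of size and chromatic number $\aleph_1$. In that model, if $|G|=\chi(G)=\aleph_2$ and $\chi(H)\ge\aleph_2$, then Lemma \ref{lem-exp}, applied to this subgraph, gives $\chi(G\times H)\ge\aleph_1$.

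\begin{question}
What is the least $s$ for which GCH implies that there are two $\aleph_2$-chromatic graphs, each with at most $\aleph_s$ vertices, whose product is countably chromatic?
\end{question}

\bigskip

(3) The colouring $\Phi$ is constructed in ZFC. Cardinal arithmetic is needed only for the size of $D_n$ and for the lower bound on $\chi(D_n)$. For given $\kappa$ and $n$, the proof of Theorem \ref{thm-main} uses only that
$$2^{\kappa_i}=\kappa_{i+1}\quad\text{for }n-1\le i\le9n-3.$$
This construction does need some assumption. If $2^\kappa\ge\kappa_{3n-1}$, then $\binom{\kappa_{3n-1}}2$ has a shift colouring with $\kappa$ colours, and $D_n$ itself is $\kappa$-colourable.

\begin{question}
Is $f(\aleph_2)=\aleph_0$ a theorem of ZFC?
\end{question}

\bigskip

(4) Each round of the computation descends from a successor cardinal to its predecessor, so the method never passes a limit cardinal. In particular, at the successor of a singular cardinal it gives only Hajnal's bound. By Lemma \ref{lem-exp}, if $\chi(G),\chi(H)\ge\aleph_\omega$ and $\chi(G\times H)=\aleph_0$, then every subgraph of $G$ with fewer than $\aleph_\omega$ vertices is countably chromatic. Such pairs exist in the constructible universe \cite{Rinot}, but we do not know how to obtain them from cardinal arithmetic alone.

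\begin{question}
Does GCH imply that $f(\aleph_\omega)=\aleph_0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ES} M. El-Zahar and N. Sauer, The chromatic number of the product of two 4-chromatic graphs is 4, Combinatorica 5 (1985), 121--126.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, On chromatic number of infinite graphs, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{ER} P. Erd\H{o}s and R. Rado, A partition calculus in set theory, Bull. Amer. Math. Soc. 62 (1956), 427--489.

\bibitem{FL} M. Foreman and R. Laver, Some downwards transfer properties for $\aleph_2$, Adv. Math. 67 (1988), 230--238.

\bibitem{Hajnal} A. Hajnal, The chromatic number of the product of two $\aleph_1$-chromatic graphs can be countable, Combinatorica 5 (1985), 137--139.

\bibitem{Hedetniemi} S. Hedetniemi, Homomorphisms of graphs and automata, Ph.D. thesis, University of Michigan, 1966.

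\bibitem{JOR} S. Jirattikansakul, I. Oren and A. Rinot, A model for global compactness, preprint, 2024.

\bibitem{Kuratowski} K. Kuratowski, Sur une caract\'erisation des alephs, Fund. Math. 38 (1951), 14--17.

\bibitem{PR} S. Poljak and V. R\"odl, On the arc-chromatic number of a digraph, J. Combin. Theory Ser. B 31 (1981), 190--198.

\bibitem{Raanes} S. Raanes, Counterexamples to the weak Hedetniemi conjecture, arXiv:2608.07818.

\bibitem{Rinot} A. Rinot, Hedetniemi's conjecture for uncountable graphs, J. Eur. Math. Soc. 19 (2017), 285--298.

\bibitem{Shitov} Y. Shitov, Counterexamples to Hedetniemi's conjecture, Ann. of Math. 190 (2019), 663--667.

\bibitem{Soukup} L. Soukup, On chromatic number of product of graphs, Comment. Math. Univ. Carolin. 29 (1988), 1--12.

\bibitem{Soukup2} L. Soukup, Hedetniemi's conjecture for uncountable complementary graphs, arXiv:2610.08027.

\bibitem{TW} C. Tardif and D. Wehlau, Chromatic numbers of products of graphs: the directed and undirected versions of the Poljak--R\"odl function, J. Graph Theory 51 (2006), 33--36.

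\bibitem{Zeiss} J. A. Zeiss, Hedetniemi's conjecture for Shannon OR-capacity: counterexamples and asymptotic separation, arXiv:2610.41977.

\bibitem{Zhu} X. Zhu, Relatively small counterexamples to Hedetniemi's conjecture, J. Combin. Theory Ser. B 146 (2021), 141--150; arXiv:2004.09028.

\end{thebibliography}

\end{document}
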